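\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ep}{\varepsilon}
\title{\bf\boldmath Evaluation of elliptic Selberg integrals for simple Lie groups\\
via $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

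\begin{abstract}
We extend the $BC_n$ elliptic Selberg integral to a single evaluation formula for a class of
representations of simple Lie groups. The class includes 25 representations of
$\Spin_7,\ldots,\Spin_{14}$ containing spinors. For larger representations, among them some of
$F_4$, $E_6$ and $E_7$, we obtain a determinant formula up to a factor that depends only on the bases.
\end{abstract}

\section{Introduction}
Let $|p|,|q|<1$ and let $\Gamma(u)=\Gamma(u;p,q)$ be the elliptic gamma function.
The elliptic Selberg integral of type $BC_n$ is the identity
\begin{equation}\label{eq:Sel}
\begin{split}
&\frac{(p;p)_\infty^n(q;q)_\infty^n}{2^nn!}\,\Gamma(t)^{n-1}\int_{|z_i|=1}
\prod_{j<k}\frac{\Gamma(tz_j^{\pm1}z_k^{\pm1})}{\Gamma(z_j^{\pm1}z_k^{\pm1})}
\prod_{i=1}^n\frac{\prod_{j=1}^6\Gamma(a_jz_i^{\pm1})}{\Gamma(z_i^{\pm2})}\frac{dz_i}{2\pi\sqrt{-1}\,z_i}\\
&\qquad=\prod_{i=2}^n\Gamma(t^i)\prod_{i=1}^n\prod_{1\le j<k\le6}\Gamma(t^{i-1}a_ja_k),
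\end{split}
\end{equation}
where $|t|,|a_j|<1$ and $t^{2n-2}a_1\cdots a_6=pq$. It is due to van Diejen--Spiridonov \cite{vDS} and
Rains \cite{R}. Ito and Noumi \cite{IN1} derived it by Aomoto's method \cite{Ao}, from $q$-difference equations
in the parameters. They later extended it to a determinant formula of type $BC_n$ \cite{IN2},
and evaluated an integral of type $G_2$ \cite{IN3}.

The integrand of \eqref{eq:Sel} is built from the weights of a representation of $\Sp_{2n}$.
Following Dolan--Osborn \cite{DO}, Spiridonov and Vartanov \cite{SV1,SV2} conjectured product formulas
of this kind for the representations called {\em s-confining}, which were listed by
Cs\'aki, Schmaltz and Skiba \cite{CSS}. Bajeot and Benvenuti \cite{BB} reduced the cases of special linear and
symplectic groups with tensors of rank at most two to two basic cases, whose integrals are evaluated in \cite{R}.
They left open the spin groups and the third exterior power for $\SL_6$, and we know of no later proof for these.
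Our purpose is to prove one formula which contains \eqref{eq:Sel}, the $G_2$ integral and these remaining cases.

Let $G$ be a simply connected simple complex algebraic group of rank $n$, with maximal torus $T$,
compact torus $\T\subset T$, Weyl group $W$, highest root $\lambda$ and dual Coxeter number $h$.
We normalize the invariant form by $(\lambda,\lambda)=2$ and use it to identify the Cartan subalgebra with its dual.
Let $V=V_1\oplus\cdots\oplus V_m$ be a sum of nontrivial irreducible representations.
Below, $\alpha$ runs over the roots and $w$ over the weights of $V$ with multiplicity, zero weights included.
The Dynkin indices $d=(d_1,\ldots,d_m)$ are defined by $\sum_{w\in V_i}(w,y)^2=d_i\,(y,y)$.
We call $V$ {\em admissible of level} $\kappa\in\N=\{0,1,\ldots\}$ if
\begin{itemize}
\item[(A1)] $(w,\lambda)\in\{0,\pm1\}$ for all $w$, and $\sum_w(w,y)^3=0$ for all $y$;
\item[(A2)] $|d|=d_1+\cdots+d_m=2h+2+2\kappa$;
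\item[(A3)] $\sum_{(w,\lambda)=1}(w,y)^2\le\sum_{(\alpha,\lambda)=1}(\alpha,y)^2$ for all real $y$ orthogonal to $\lambda$.
\end{itemize}
For $a=(a_1,\ldots,a_m)$ we set
\[
\Phi(z;a)=\frac{\prod_{i=1}^m\prod_{w\in V_i}\Gamma(a_iz^w)}{\prod_\alpha\Gamma(z^\alpha)},\qquad
\varpi(z)=\frac{(p;p)_\infty^n(q;q)_\infty^n}{|W|}\,dz,
\]
where $dz$ is the Haar measure of mass one on $\T$. For $\mu\in\N^m$ we write $a^\mu=\prod_ia_i^{\mu_i}$ and
$S^\mu V=\bigotimes_iS^{\mu_i}V_i$. The relation $\mu<d$ means that $\mu_i\le d_i$ for all $i$ and $\mu\ne d$.

\begin{thm}\label{thm:A}
Let $V$ be admissible of level $0$, and define integers $c_\mu$ by
\begin{equation}\label{eq:Molien}
\sum_{\mu\in\N^m}\dim(S^\mu V)^G\,a^\mu=\prod_{\mu\neq0}(1-a^\mu)^{-c_\mu}.
\end{equation}
Then $c_{d-\mu}=-c_\mu$ for $0<\mu<d$. If $|a_i|<1$ for all $i$ and $a^d=pq$, then
\begin{equation}\label{eq:main}
\int_\T\Phi(z;a)\,\varpi(z)=\prod_{0<\mu<d,\ c_\mu>0}\Gamma(a^\mu)^{c_\mu}.
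\end{equation}
\end{thm}

The representations of level $0$ are listed in Proposition \ref{prop:list}. They are the s-confining
representations of \cite{CSS}, with the exception of one representation of $\SL_5$ that is treated in \cite{BB}.
As an instance, take $G=\Spin_{12}$ and let $V$ consist of a half-spin representation with parameter $s$ and
seven vector representations with parameters $a_1,\ldots,a_7$. With $A=a_1\cdots a_7$ and $s^8A^2=pq$, we obtain
\begin{equation}\label{eq:Spin12}
\int_\T\Phi\,\varpi=\Gamma(s^4)\prod_{i\le j}\Gamma(a_ia_j)\prod_{i<j}\Gamma(s^2a_ia_j)
\prod_{i=1}^7\Gamma(s^2A/a_i)\,\Gamma(s^4A/a_i).
\end{equation}

At higher level the integral is replaced by a determinant. Let $P_k$ be the set of dominant weights $\beta$ with
$(\beta,\lambda)\le k$, and let $Q^\vee$ be the coroot lattice. For $\beta\in P_k$, $k\ge1$, put
\[
f_\beta(z;p)=\sum_{\eta\in W\beta+kQ^\vee}p^{(|\eta|^2-|\beta|^2)/2k}z^\eta ,
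\]
and put $f_0=1$ when $k=0$. Taking $k=\kappa$, we define
\[
D(a)=\det\Big(\int_\T f_\beta(z;p)\,f_{\beta'}(z^{-1};q)\,\Phi(z;a)\,\varpi(z)\Big)_{\beta,\beta'\in P_\kappa}.
\]
We now define $c_\mu$ by replacing the left side of \eqref{eq:Molien} with
\begin{equation}\label{eq:Molien2}
\det\Big(\sum_\mu\dim\operatorname{Hom}_G(L_{\beta'},L_\beta\otimes S^\mu V)\,a^\mu\Big)_{\beta,\beta'\in P_\kappa},
\end{equation}
where $L_\beta$ is the irreducible module of highest weight $\beta$.

\begin{thm}\label{thm:B}
Let $V$ be admissible of level $\kappa$. If $|a_i|<1$ for all $i$ and $a^d=pq$, then
\[
D(a)=C\prod_{0<\mu<d,\ \mu\notin\Q d,\ e_\mu>0}\Gamma(a^\mu)^{e_\mu},
\]
where the integers $e_\mu$ satisfy $e_{d-\mu}=-e_\mu$, and $e_\mu=c_\mu$ for $|\mu|\le|d|-2$.
The factor $C$ depends only on $p$, $q$ and the root $a^{d/\gcd(d)}$ of $pq$.
\end{thm}

This applies, for example, to four or five copies of the $26$-dimensional representation of $F_4$, five or six
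copies of the $27$-dimensional one of $E_6$, and four copies of the $56$-dimensional one of $E_7$.
Two things are not done here. First, we do not determine $C$ for $\kappa>0$; for symplectic groups it is known from
\cite{RS,IN2}. Second, the conjectures of \cite{SV1,SV2} give the factors of \eqref{eq:main} by tables.
Theorem \ref{thm:A} reduces the comparison with any such table to a finite count of invariants, and we carry out
this count only for \eqref{eq:Sel} and \eqref{eq:Spin12}.

Our proof has the same three stages as that of \cite{IN1}: difference equations, a product formula up to a
constant, and a limit that fixes the constant. The coboundary operator $\nabla$ is modelled on \cite{IN1,IN2}.
In place of interpolation functions we use a count of dimensions, and we never compute the
coefficients of the difference equations directly. They are forced to be products of theta functions by modular invariance
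and by the location of the zeros and poles of $D$. The invariance is a form of Spiridonov's total ellipticity (see \cite{SV1}).
The idea that a rank one difference system forces a gamma product is that of the Ore--Sato theorem,
used for determinants of classical integrals in \cite{LS}. The final limit is the Higgs mechanism of \cite{CSS}.

Section \ref{sec:2} contains the list of level $0$ and the analytic properties of $D$.
The difference equations are established in Section \ref{sec:3} and solved in Section \ref{sec:4}, which proves
Theorem \ref{thm:B}. In Section \ref{sec:5} we find $C$ for $\kappa=0$ and deduce \eqref{eq:Sel} and \eqref{eq:Spin12}.

\section{Elliptic Selberg integral attached to a representation}\label{sec:2}
We use the notation
\[
(u;p,q)_\infty=\prod_{j,k\ge0}(1-p^jq^ku),\quad
\Gamma(u)=\frac{(pq/u;p,q)_\infty}{(u;p,q)_\infty},\quad
\theta(u)=(u;p)_\infty(p/u;p)_\infty .
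\]
Thus $\Gamma(qu)=\theta(u)\Gamma(u)$, $\Gamma(pq/u)=1/\Gamma(u)$, $\theta(pu)=\theta(1/u)=-u^{-1}\theta(u)$, and
\begin{equation}\label{eq:roots}
\prod_\alpha\Gamma(z^\alpha)^{-1}=\prod_\alpha(1-z^\alpha)(pz^\alpha;p)_\infty(qz^\alpha;q)_\infty .
\end{equation}
For $\gamma\in Q^\vee$, the element $p^\gamma\in T$ is given by $(p^\gamma)^w=p^{(w,\gamma)}$.
We write $\square$ for the standard representation of $\SL_N$ or $\Sp_{2n}$, $\Lambda^j$ for its exterior powers,
and $\Lambda^j_0$ for their primitive parts in the symplectic case.

\begin{prop}\label{prop:list}
Up to automorphisms of $G$, the admissible representations of level $0$ are:
\begin{itemize}
\item[\rm(a)] for $\Sp_{2n}$: $(2n+4)\square$, and $\Lambda^2_0+6\square$ $(n\ge2)$;
\item[\rm(b)] for $\SL_N$: $(N+1)(\square+\square^*)$; $\Lambda^2+4\square+N\square^*$;
$\Lambda^2+\Lambda^{2*}+3(\square+\square^*)$; $2\Lambda^2+(7-N)\square+(N-1)\square^*$ $(N=5,6,7)$;
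$\Lambda^3+4(\square+\square^*)$ $(N=6)$;
\item[\rm(c)] for $G_2$: five copies of the $7$-dimensional representation;
\item[\rm(d)] for $\Spin_N$, $7\le N\le14$: $v$ vector representations together with (half-)spin representations of
total index $\sigma=2N-2-2v$, where $6\le\sigma\le16$. For $N=8$, each of the three $8$-dimensional
representations may occur at most four times.
\end{itemize}
\end{prop}
\proof
By (A1) each $V_i$ has a highest weight $\beta$ with $(\beta,\lambda)=1$.
There is none for $E_8$. For $F_4,E_6,E_7$ the indices are $6,6,12$, and these do not divide $2h+2=20,26,38$.
For $G_2$ the index is $2$, and (A3) allows up to ten copies.

For $\Sp_{2n}$, the weights of $\Lambda^j_0$ with $(w,\lambda)=1$ form $\Lambda_0^{j-1}$ of $\Sp_{2n-2}$,
while the roots with $(\alpha,\lambda)=1$ form $\square$.
So (A3) allows only copies of $\square$ and at most one $\Lambda^2_0$.

For $\SL_N$, on the Cartan subalgebra of $\SL_{N-2}$, the module $\Lambda^j$ contributes the index $\binom{N-4}{j-2}$
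to the left side of (A3), and the right side has index $2$. So apart from $\square,\square^*$ there are at most two summands
$\Lambda^2,\Lambda^{2*}$, or else one $\Lambda^3$ with $N=6$. The cubic condition and (A2) then give (b).
On the orthogonal direction $y=(1,t,\ldots,t,1)$, $t=-2/(N-2)$, condition (A3) holds, because
its left side is at most $2N+2$ and its right side is $2N^2/(N-2)$.

For $\Spin_N$ with $N\ne8$ and $y=(u,-u,y')$, condition (A3) reads
$2vu^2+\frac\sigma4|y'|^2\le2(N-4)u^2+4|y'|^2$. For $N=8$ it says $v\le4$, together with the two conditions
obtained by triality.
\qed

We regard $a,p$ as independent variables and put $q=a^d/p$. Let
\[
Y=\{(a,p)\in(\C^*)^{m+1}\mid|p|<1\},\qquad X=\{(a,p)\in Y\mid|q|<1\}.
\]
Let $\mathbb L$ be the group of Laurent monomials in $a,p$, and $\mathbb M\subset\mathbb L$ the monoid generated by
$a_1,\ldots,a_m,p,q$. Every $\xi\in\mathbb L$ can be written uniquely as
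\begin{equation}\label{eq:normal}
\xi=a^\mu p^jq^k,\qquad\mu\in\N^m,\quad\mu\not\ge d,\quad j,k\in\Z,
\end{equation}
and $\xi\in\mathbb M$ if and only if $j,k\ge0$. The function $D$ is holomorphic where all $|a_i|<1$.
It is symmetric in $p$ and $q$, since $f_\beta(z^{-1})=f_{\beta^\dagger}(z)$ for the highest weight $\beta^\dagger$ of $L_\beta^*$.

Let $\ep_i$ be the unit vectors of $\Z^m$. Since $pq/a_i=a^{d-\ep_i}$, the integrands are convergent power series in
$a,p,q$. At the origin, $f_\beta$ becomes the orbit sum of $\beta$, and these orbit sums are related
to the characters of the $L_\beta$, $\beta\in P_\kappa$, by a unitriangular matrix.
By \eqref{eq:roots} and Weyl's integration formula, $D\to1$ as $(a,p,q)\to0$.
So there is a unique formal expansion
\begin{equation}\label{eq:exponents}
D=\prod_{\xi\in\mathbb M\setminus\{1\}}(1-\xi)^{-e(\xi)},\qquad e(\xi)\in\Z .
\end{equation}
Modulo $p$ and $q$ we have $\Gamma(a_iz^w)=(1-a^{d-\ep_i}z^{-w})/(1-a_iz^w)$. Comparing with \eqref{eq:Molien2}, we get
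\begin{equation}\label{eq:e=c}
e(a^\mu)=c_\mu\quad\text{if }\mu\not\ge d-\ep_i\text{ for every }i .
\end{equation}
For $\kappa=0$ this also holds for $\mu=d-\ep_i$, because $V_i^*$ has no invariant vector.

We call an irreducible hypersurface {\em resonant} if it lies in $\{\xi=1\}$ for some $\xi\in\mathbb L\setminus\{1\}$.

\begin{lem}\label{lem:cont}
The function $D$ continues meromorphically to $X$, and its polar divisors are resonant.
\end{lem}
\proof
Fix $r>1$ and consider the region $|a_i|<r$, $|p|,|q|<1-1/r$.
There is a constant $c$, depending only on $V$, such that for any linearly independent weights $w_l$ the equations
$(w_l,y)=-\log r$ have a real solution with $|y|\le c\log r$.
Write one of the integrands as $F(z)/\prod_l(1-b_lz^{w_l})$. Here the $b_l$ are finitely many monomials $a_ip^jq^k$,
chosen so that $F$ is holomorphic near all the tori $\T e^y$ with $|y|\le c\log r$.
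For the moment we treat the $b_l$ in the denominator as independent variables.

If $\sum n_lw_l=0$ is an integral relation, then $1-\prod b_l^{n_l}$ lies in the ideal of the Laurent polynomial ring
generated by the factors $1-b_lz^{w_l}$ with $n_l\ne0$. Hence, after multiplying by finitely many such binomials,
the integrand becomes a sum of terms whose denominators involve linearly independent weights.
For each term we move $\T$ to the torus $\T e^y$ with $y$ as above. This continues the term holomorphically to $0<|b_l|<r$.

If the $n_l$ have both signs, every component of $\{\prod b_l^{n_l}=1\}$ meets the region $|b_l|<1$, where the
integral is holomorphic. So such a component is not polar. The other binomials specialize to
$1-\xi^{\pm1}$ with $\xi\in\mathbb M\setminus\{1\}$. Finally let $r\to\infty$.
\qed

\section{$q$-Difference equations in the parameters}\label{sec:3}
Put $\Lambda=\{\nu\in\Z^m\mid d\cdot\nu=0\}$ and $q^\nu a=(q^{\nu_i}a_i)_i$.
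We also use additive coordinates $a_i=e^{2\pi\sqrt{-1}x_i}$ and $p=e^{2\pi\sqrt{-1}\tau}$.

\begin{prop}\label{prop:qDE}
For each $\nu\in\Lambda$ there is a meromorphic function $R_\nu$ on $Y$ such that
\begin{equation}\label{eq:qDE}
D(q^\nu a)=R_\nu\,D(a)\quad\text{on }X.
\end{equation}
Each substitution $a_i\mapsto pa_i$, with $p$ fixed, multiplies $R_\nu$ by an element of $\pm\mathbb L$.
The divisor of $R_\nu$ is invariant under $(x,\tau)\mapsto(x/\tau,-1/\tau)$.
\end{prop}

We say that a meromorphic function on $T$ has {\em level $k$} if
$f(p^\gamma z)=z^{-k\gamma}p^{-k|\gamma|^2/2}f(z)$ for all $\gamma\in Q^\vee$.
The $W$-invariant holomorphic functions of level $k$ form a space $\Theta_k$ with basis $f_\beta(z;p)$, $\beta\in P_k$.
Let $\Theta_k'$ be the same space for the base $q$, and let $\Sym$ denote summation over $W$. Set
\[
F^\pm(z;a)=\prod_i\prod_{w\in V_i,\ (w,\lambda)=\pm1}\theta(a_iz^w)\Big/\prod_{\pm(\alpha,\lambda)>0}\theta(z^\alpha).
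\]
For any parameters $b$ and any $g\in\Theta'_\kappa$, the functional equations give
\begin{equation}\label{eq:ratio}
\frac{\Phi(q^\lambda z;b)\,g(q^\lambda z)}{\Phi(z;b)\,g(z)}=-(qz^\lambda)^{-\kappa-1}\frac{F^+(z;b)}{F^-(q^\lambda z;b)} .
\end{equation}
By (A1), $V_i$ has $d_i$ weights with $(w,\lambda)=1$. There are $2h-4$ roots with $(\alpha,\lambda)=1$, and
\begin{equation}\label{eq:sums}
\sum_{(w,\lambda)=\pm1}w=\pm\frac{|d|}2\lambda,\qquad\sum_{(\alpha,\lambda)=\pm1}\alpha=\pm(h-2)\lambda .
\end{equation}
In the first formula, the two sums add up to zero by the cubic condition, and their difference is $|d|\lambda$.
Define a symmetric operator $Q$ by
$Qy=\sum_{(w,\lambda)=-1}(w,y)w-\sum_{(\alpha,\lambda)<0}(\alpha,y)\alpha$.
By \eqref{eq:sums}, (A2) and (A3),
\begin{equation}\label{eq:Q}
Q\lambda=(\kappa+1)\lambda,\qquad Q\le0\ \text{ on }\lambda^\perp .
\end{equation}
In particular $Q$ commutes with the reflection $s_\lambda$, which interchanges $F^+$ and $F^-$. Hence
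\begin{equation}\label{eq:mult}
\frac{F^\pm(p^\gamma z;b)}{F^\pm(z;b)}=(-1)^{\kappa(\lambda,\gamma)}\,
p^{\pm(\kappa+2)(\lambda,\gamma)/2-(Q\gamma,\gamma)/2}\,z^{-Q\gamma}
\prod_i\prod_{w\in V_i,\ (w,\lambda)=\pm1}b_i^{-(w,\gamma)} .
\end{equation}

Write $\nu=\nu^+-\nu^-$ with $\nu^\pm\in\N^m$ and $l=d\cdot\nu^\pm\ge2$. Put
\[
k=\kappa+l,\qquad b=q^{-\nu^-}a,\qquad
\pi_\pm(z)=\prod_i\prod_{w\in V_i}\prod_{j=0}^{\nu_i^\pm-1}\theta(q^jb_iz^w)\in\Theta_l .
\]
Then $b^d=pq^{1-l}$, $\Phi(z;a)=\pi_-\Phi(z;b)$ and $\Phi(z;q^\nu a)=\pi_+\Phi(z;b)$.
Let $\mathcal V$ be the space of holomorphic functions $\psi$ on $T$ such that $F^-(z;b)\psi(z)$ has level $k$.
These are theta functions for the operator $B=k-Q$, which is positive definite by \eqref{eq:Q}.
So $\mathcal V$ has a basis of theta series depending holomorphically on $(a,p)\in Y$. For $\psi\in\mathcal V$ define
\[
\nabla\psi=\Sym\Big(F^-(z;b)\,\psi(z)+(qz^\lambda)^{-\kappa-1}F^+(z;b)\,\psi(q^\lambda z)\Big).
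\]

\begin{lem}\label{lem:nabla}
We have $\nabla\mathcal V\subset\Theta_k$. If $|q|<1$ and all $|b_i|<1$, then
$\int_\T\nabla\psi\cdot g\,\Phi(z;b)\,\varpi=0$ for all $\psi\in\mathcal V$ and $g\in\Theta'_\kappa$.
\end{lem}
\proof
By \eqref{eq:mult} and $B\lambda=(l-1)\lambda$, the multipliers of the two terms under $z\mapsto p^\gamma z$ have ratio
$(pq^{1-l}/b^d)^{(\lambda,\gamma)}=1$. So $\nabla\psi$ has level $k$.
It has at most simple poles, along the divisors $z^\alpha=p^j$.
Such a divisor is fixed pointwise by the reflection $z\mapsto p^{j\alpha^\vee}s_\alpha z$, which multiplies
$\nabla\psi$ by a factor equal to $1$ on the divisor. Hence the residue vanishes.

In $F^-(z;b)\Phi(z;b)$, the denominator of $F^-$ is cancelled by \eqref{eq:roots}, and each $\Gamma(b_iz^w)$ with
$(w,\lambda)=-1$ becomes $\Gamma(qb_iz^w)$. So this product is holomorphic on $s^\lambda\T$ for $|q|\le s\le1$.
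By Cauchy's theorem the integral of $F^-\psi g\Phi$ is unchanged by $z\mapsto q^\lambda z$.
Now use \eqref{eq:ratio} and the $W$-invariance of $g\Phi$.
\qed

\begin{lem}\label{lem:rank}
For generic $(a,p)\in Y$, the rank of $\nabla$ is at least $|P_k|-|P_\kappa|$.
\end{lem}
\proof
It is enough to find one point with this property. Take $q=1$ and $a_i=b_i=p^{1/|d|}$ with $p>0$ small.
Applying $s_\lambda$ to the second term of $\nabla\psi$, we get $\nabla\psi=\Sym(F^-\cdot(\psi+\psi^*))$, where
\[
(z^\eta)^*=z^{\eta^*},\qquad\eta^*=\eta-\big((\eta,\lambda)-\kappa-1\big)\lambda .
\]
For $\beta\in P_k\setminus P_\kappa$, formulas \eqref{eq:sums} and \eqref{eq:mult} show that $\mathcal V$ contains
\[
\psi_\beta=\sum_{\gamma\in Q^\vee}(-1)^{\kappa(\lambda,\gamma)}p^{E(\gamma)}z^{\beta-B\gamma},\qquad
E(\gamma)=\tfrac12(B\gamma,\gamma)-(\beta,\gamma)+\tfrac{\kappa+1}2(\lambda,\gamma).
\]
We determine its limit as $p\to0$. Put $r=(\beta,\lambda)-\kappa-1$, so that $0\le r\le l-1$.
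Write $\gamma=\gamma'+\frac j2\lambda$ with $\gamma'\perp\lambda$ and $j=(\lambda,\gamma)\in\Z$. Then $E=E_1+E_2+E_3$, where
\[
E_1=\tfrac14(l-1)j^2-\tfrac12rj,\qquad E_2=\tfrac k2|\gamma'|^2-(\beta,\gamma'),\qquad
E_3=-\tfrac12(Q\gamma',\gamma')\ge0 .
\]
The set $P_k$ lies in the fundamental alcove of $W\ltimes kQ^\vee$. So $\beta$ has minimal norm in its orbit, and
the elements of minimal norm form $W\beta$. In particular
\begin{equation}\label{eq:alcove}
\tfrac k2|\delta|^2\ge(\beta,\delta)\qquad(\delta\in Q^\vee).
\end{equation}

If $j$ is odd, then $E_1\ge\frac14(l-1)-\frac r2$. Taking $\delta=\gamma'+\frac12\lambda$ in \eqref{eq:alcove} gives
$E_2\ge\frac12(\beta,\lambda)-\frac k4$. Hence $E\ge\frac14(\kappa+1)>0$.

If $j$ is even, then $\gamma'\in Q^\vee$ and $E_1,E_2\ge0$. Suppose that $E=0$.
From $E_3=0$ we get $Q\gamma'=0$. From $E_2=0$ we get $\eta:=\beta-k\gamma'\in W\beta$.
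From $E_1=0$ we get $j=0$, or else $j=2$ and $r=l-1$. Therefore $\beta-B\gamma$ is $\eta$ or $\eta^*$.
Moreover $|\eta^*|^2=|\beta|^2-2r(\kappa+1)$, and $\eta^*=\eta$ if $r=0$.

It follows that $\psi_\beta+\psi_\beta^*$ tends to a sum of monomials $z^\eta$ with positive coefficients.
The monomial $z^\beta$ occurs, and each exponent satisfies $\eta\in W\beta$ or $|\eta|<|\beta|$.
Also $F^-\to\prod_{(\alpha,\lambda)<0}(1-z^\alpha)^{-1}$.
Put $\ch_\eta=\Sym\big(z^\eta/\prod_{\alpha<0}(1-z^\alpha)\big)$, and let $W_\lambda$ be the stabilizer of $\lambda$.
Weyl's denominator formula for $W_\lambda$ gives
\[
\Sym\Big(z^\eta\prod_{(\alpha,\lambda)<0}(1-z^\alpha)^{-1}\Big)=\sum_{u\in W_\lambda}\ch_{u\eta}.
\]
For dominant $\eta$, $\ch_\eta$ is the character of $L_\eta$. Otherwise it is $0$ or $\pm\ch_{\eta'}$ with $\eta'$ dominant
and $|\eta'|<|\eta|$. Indeed, if $(\eta,\alpha^\vee)<0$ for a simple root $\alpha$, then
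$\ch_\eta=-\ch_{s_\alpha\eta-\alpha}$, and $s_\alpha\eta-\alpha$ either equals $\eta$ or has smaller norm.

Thus $\nabla\psi_\beta$ tends to a positive multiple of $\ch_\beta$ plus characters with highest weights of smaller norm.
These limits are linearly independent, and so are the $\nabla\psi_\beta$ for small $p$.
\qed

\par\noindent{\em Proof of Proposition \ref{prop:qDE}.}
Consider the nonempty open set where $|q|<1$, all $|b_i|<1$ and $D(a)\neq0$. There the pairing
$\int fg\,\Phi(z;b)\varpi$ of $\Theta_k$ with $\Theta_\kappa'$ vanishes on $\nabla\mathcal V$ and is
nondegenerate on $\pi_-\Theta_\kappa$. By Lemma \ref{lem:rank} and analytic continuation,
$\Theta_k=\pi_-\Theta_\kappa\oplus\nabla\mathcal V$ generically on $Y$.
So there is a unique endomorphism $M$ of $\Theta_\kappa$, meromorphic on $Y$, with
\begin{equation}\label{eq:M}
\frac{\pi_+}{\pi_-}f-Mf\in\frac1{\pi_-}\nabla\mathcal V\qquad(f\in\Theta_\kappa).
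\end{equation}
Lemma \ref{lem:nabla} gives \eqref{eq:qDE} with $R_\nu=\det M$.

For the remaining assertions we express \eqref{eq:M} in terms of the elliptic curve $\mathcal E=\C/(\Z+\tau\Z)$.
Put $z=e^{2\pi\sqrt{-1}y}$ and $\hbar=d\cdot x$, so that $q=e^{2\pi\sqrt{-1}(\hbar-\tau)}$.
Let $\vartheta$ be the odd Jacobi theta function, so that $\theta(e^{2\pi\sqrt{-1}u})$ is a constant times
$e^{\pi\sqrt{-1}u}\vartheta(u)$. Let $\widehat F^\pm(y)$ be $F^\pm(z;a)$ with $\theta$ replaced by $\vartheta$.

The functions $\varphi=F^-(z;b)\psi/\pi_-$ with $\psi\in\mathcal V$ are exactly the functions of level $\kappa$ with
$\dv\varphi\ge\dv F^-(z;b)-\dv\pi_-$. This bound depends only on the image of $x$ in $\mathcal E^m$.
Comparing \eqref{eq:ratio} for $a$ and for $b$, we find $\nabla\psi/\pi_-=\Sym(\varphi-U\varphi)$, where
\[
U\varphi=-(qz^\lambda)^{-\kappa-1}\frac{F^+(z;a)}{F^-(q^\lambda z;a)}\,\varphi(q^\lambda z)
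=-\widehat F^+(y)\,\frac{\varphi(y+\hbar\lambda)}{\widehat F^-(y+\hbar\lambda)} .
\]
The second equality uses two consequences of \eqref{eq:sums}. First, $F^\pm=z^{\pm(\kappa+2)\lambda/2}\widehat F^\pm$ up to
a common factor independent of $y$. Second, $\varphi/\widehat F^-$ is multiplied by $qz^\lambda$ when its argument
$y+(\hbar-\tau)\lambda$ is replaced by $y+\hbar\lambda$.

Choose weights $\eta_j$ and integers $n_j$ with $\sum n_j(\eta_j,y)^2=\kappa(y,y)$; this is possible because the form is
integral on $Q^\vee$. Put $\omega(y)=\prod\vartheta((\eta_j,y))^{n_j}$.
Division by $\omega$ identifies the functions of level $\kappa$ with the meromorphic functions on $\mathcal E\otimes Q^\vee$.
Then $u\in W$ acts by substitution followed by multiplication by $u\omega/\omega$. The operator $U$ acts by the
translation $\hbar\lambda$ followed by multiplication by
\[
-\frac{\widehat F^+(y)\,\omega(y+\hbar\lambda)}{\widehat F^-(y+\hbar\lambda)\,\omega(y)} .
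\]
Both multipliers have the form $\pm\prod\vartheta(\ell_j)^{m_j}$, where the $\ell_j$ are integral linear forms in $(x,y)$ with
$\sum m_j=0$ and $\sum m_j\ell_j^2=0$. This is clear for $u\omega/\omega$. For $U$, let $q^\pm(y)$ be the sum
$\sum m_j\ell_j^2$ belonging to $\widehat F^\pm(y)$, and let $t=(\lambda,y)+\hbar$. Then
\begin{align*}
q^-(y+\hbar\lambda)=q^+(y-t\lambda)&=q^+(y)-2t\big(\hbar+(\kappa+1)(\lambda,y)\big)+2(\kappa+1)t^2\\
&=q^+(y)+2\kappa t\hbar,
\end{align*}
and $2t\hbar=(y+\hbar\lambda,y+\hbar\lambda)-(y,y)$, as required.

By the transformation laws of $\vartheta$, such products are invariant under lattice translations of $x$ and $y$,
and under $(x,y,\tau)\mapsto(x/\tau,y/\tau,-1/\tau)$. Hence the spaces $\Theta_\kappa/\omega$ and
$\nabla\mathcal V/\pi_-\omega$ are preserved by these transformations.
Since $\sum_{w\in V_i}w=0$ and $d\cdot\nu=0$, the ratio $\pi_+/\pi_-$ is only multiplied by a nowhere vanishing
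holomorphic function of $(x,\tau)$. For $a_i\mapsto pa_i$ this function lies in $\pm\mathbb L$.
By \eqref{eq:M}, the operator $M$ is multiplied by the same function, up to conjugation. This proves the proposition.
\qed

\section{Divisors and the product formula}\label{sec:4}
We call an irreducible hypersurface of $X$ {\em vertical} if it is invariant under the torus $\Lambda\otimes\C^*$,
which acts on $a$ and fixes $p$ and $q$.

\begin{lem}\label{lem:div}
Every component $Z$ of $\dv D$ is resonant or vertical.
\end{lem}
\proof
Suppose that $Z$ is not resonant. For $\nu,\nu'\in\Lambda$, let $o(\nu,\nu')$ be the order of $D$ along $q^\nu p^{\nu'}Z$.
These translates are not resonant, so Lemma \ref{lem:cont} gives $o(\nu,\nu')\ge0$ and $o(0,0)>0$.
Since $\dv R_\nu$ is invariant under $p^{\nu'}$,
\[
o(\nu,\nu')=o(\nu,0)+o(0,\nu')-o(0,0).
\]
So $o(\nu,0)$ and $o(0,\nu')$ cannot both vanish. By the symmetry in $p$ and $q$, we may assume that $o(0,\nu')>0$ for all $\nu'$.

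The union of the $p^{\nu'}Z$ is then a closed analytic set, contained in the zero divisor of $D$. It descends to $X/p^\Lambda$, which is
proper over the space of pairs $(p,q)$. By Remmert's theorem, the image of $Z$ in that space is analytic.
If the image has dimension at most one, then $Z$ is vertical, by counting dimensions.

Otherwise $Z$ meets every fibre. Take $p$ small, and $q$ much smaller than $p$.
Every point of the fibre has a $p^\Lambda$-translate at which each $|a_i|$ is within a factor, depending only on $p$,
of $|pq|^{1/|d|}$. So the zero divisor of $D$ comes arbitrarily close to $(a,p,q)=0$. This contradicts $D\to1$.
\qed

\begin{lem}\label{lem:theta}
We have $R_\nu=u(p)\,a^\rho\prod_j\theta(a^{\mu^{(j)}})^{n_j}$, a finite product with
$\rho,\mu^{(j)}\in\Z^m$, $\mu^{(j)}\ne0$ and $n_j\in\Z$.
\end{lem}
\proof
Every component of $\dv R_\nu$ has a translate by $p^{\Z^m}$ that meets $X$. Vertical components cancel in
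$D(q^\nu a)/D(a)$. By Lemma \ref{lem:div}, every component of $\dv R_\nu$ is therefore given by
$\mu\cdot x\equiv r_1+r_2\tau$, with $\mu\in\Z^m$ primitive and $(r_1,r_2)\in(\Q/\Z)^2$.
Only finitely many such data occur, because $\mathcal E^m$ is compact.

By Proposition \ref{prop:qDE}, the multiplicity is invariant under the action of $\SL_2(\Z)$ on $(r_1,r_2)$.
This action is transitive on the elements of a given order. The function $\theta(a^{N\mu})$ vanishes simply on the
components whose order divides $N$. By M\"obius inversion, $\dv R_\nu$ is the divisor of a product of such functions.

The quotient $v$ of $R_\nu$ by this product is holomorphic and nowhere zero on $Y$, and each shift $a_i\mapsto pa_i$ multiplies it by an
element of $\pm\mathbb L$. So the shifts change $a_j\partial_{a_j}\log v$ by constants.
The Laurent expansion in $a$ shows that $a_j\partial_{a_j}\log v$ is independent of $a$. Hence $v=u(p)a^\rho$.
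\qed

\par\noindent{\em Proof of Theorem \ref{thm:B}.}
Extend the exponents of \eqref{eq:exponents} by zero to $\mathbb L$, and put $\tilde e(\xi)=e(\xi)+e(\xi^{-1})$.
Let $\mathbf n(\xi)$ be the sum of the $n_j$ in Lemma \ref{lem:theta} for which $\xi$ or $\xi^{-1}$ lies in $a^{\mu^{(j)}}p^\Z$.
We claim that
\begin{equation}\label{eq:compare}
\tilde e(\xi)-\tilde e(q^{-\mu\cdot\nu}\xi)=\mathbf n(\xi)\qquad(\xi=a^\mu p^jq^k,\ \mu\notin\Q d).
\end{equation}

Choose a Reinhardt domain $\Omega\subset X$ on which both $(a,p,q)$ and $(q^\nu a,p,q)$ are close to the origin and no
$a^{\mu^{(j)}}p^i$ has modulus one. Call a monomial {\em small} if its modulus is less than $1$ throughout $\Omega$.
Up to a signed monomial, $\theta(a^{\mu^{(j)}})$ is the product of $1-\xi$ over the small $\xi$ for which
$\xi$ or $\xi^{-1}$ lies in $a^{\mu^{(j)}}p^\Z$.
The monomials in the expansions \eqref{eq:exponents} of $D(a)$ and $D(q^\nu a)$ are small as well.
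Now compare the Laurent series of the logarithms of the two sides of \eqref{eq:qDE} on $\Omega$.
The factor $u(p)$ and the monomial factors do not affect the terms with $\mu\notin\Q d$. So we obtain \eqref{eq:compare} for small $\xi$.
It follows for small $\xi^{-1}$ by symmetry, and for all other $\xi$ each of its terms is zero.

Fix $\mu\notin\Q d$ normalized as in \eqref{eq:normal}, and put $N(j,k)=\tilde e(a^\mu p^jq^k)$.
Let $s\ge1$ be the least integer with $\mu\le sd$. Then $N$ vanishes outside the two quadrants
\[
\{j,k\ge0\}\qquad\text{and}\qquad\{j,k\le-s\}.
\]
Choose $\nu\in\Lambda$ with $\mu\cdot\nu\ne0$. Since $\mathbf n(p\xi)=\mathbf n(\xi)$, formula \eqref{eq:compare} shows that
$N(j,k)-N(j-1,k)$ is periodic in $k$. For $j\ge1$ this difference vanishes when $k<0$, so it vanishes identically.
The same holds with $j$ and $k$ interchanged. Thus $N$ equals a constant $e_\mu$ on the first quadrant.

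For $j=0$ the difference equals $e_\mu$ when $k\ge0$, and hence for all $k$. Taking $k=-1$ gives $N(-1,-1)=-e_\mu$.
If $e_\mu\ne0$, this forces $s=1$, so $\mu<d$. Since $(a^\mu/pq)^{-1}=a^{d-\mu}$, it also gives $e_{d-\mu}=-e_\mu$.

So the factors of \eqref{eq:exponents} with $\mu\notin\Q d$ multiply to
\[
\prod_{0<\mu<d,\ \mu\notin\Q d}(a^\mu;p,q)_\infty^{-e_\mu}=\prod_{e_\mu>0}\Gamma(a^\mu)^{e_\mu}.
\]
The remaining factor $C$ is a power series in $p$, $q$ and $a^{d/\gcd(d)}$ with constant term $1$.
The identity extends from a neighborhood of the origin by analytic continuation, and \eqref{eq:e=c} identifies the exponents.
\qed

\section{Determination of the factor $C$ at level zero}\label{sec:5}
From now on $\kappa=0$, so $D$ is the integral in \eqref{eq:main}.
We use the following standard facts of invariant theory \cite{PV}.
Suppose that the generic stabilizer $H$ of a $G$-module $V'$ is reductive. Since $G$ is semisimple, the generic orbits are
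closed (Popov's criterion). By Luna's slice theorem, the finitely generated $(SV')^G$-module $(SV'\otimes L)^G$ then has rank
$\dim L^H$ for every $G$-module $L$. Hence the rational functions
$h_L(s)=\sum_j\dim(S^jV'\otimes L)^Gs^j$ satisfy
\begin{equation}\label{eq:rank}
\lim_{s\to1}h_L(s)/h_\C(s)=\dim L^H,
\end{equation}
and $h_\C$ has a pole of order $\dim V'-\dim G+\dim H$ at $s=1$.

\begin{lem}\label{lem:stab}
If $V$ is admissible of level $0$, its summands can be grouped as $V=V'\oplus V''$, where $V'$ has trivial generic stabilizer and
$V''$ has total index at least $2$.
\end{lem}
\proof
We go through Proposition \ref{prop:list}, using classical stabilizers \cite{Ig,SK,Sch}.

(a) Take $V'=2n\square$ or $V'=\Lambda_0^2+2\square$. A generic element of $\Lambda^2_0$ has stabilizer $\SL_2^n$.

(b) In the first two cases take $V'=N\square^*$. In the third take $\Lambda^2+\Lambda^{2*}+2\square$, and in the
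last take $\Lambda^3+3\square$. The generic stabilizers of the tensors are $\SL_2^{\lfloor N/2\rfloor}$ and $\SL_3\times\SL_3$.
In the fourth case take $V''=\Lambda^2$. The stabilizer of $N-1$ generic covectors consists of the maps
$x\mapsto x+\phi(x)e$, where $e$ spans their common kernel and $\phi(e)=0$.
Such a map fixes a generic bivector $\omega$ only if $\iota_\phi\omega\in\C e$.
For odd $N$ this forces $\phi=0$. For $N=6$ it leaves a line of $\phi$, and these maps move a generic vector.

(c) Three generic vectors reduce $G_2$ successively to $\SL_3$, $\SL_2$ and $1$.

(d) If $v\ge1$, let $V''$ be one vector representation. For $N=8$ we first arrange $v\ge3$ by triality.
The other $v-1$ vectors reduce $G$ to $\Spin_M$, where $M=\sigma/2+2\in\{5,6,7,8,10\}$, and the spinors restrict as follows.
\begin{itemize}
\item For $M=5$ and $M=6$ we get $6\square$ of $\Sp_4$ and $4(\square+\square^*)$ of $\SL_4$.
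\item For $M=7$ we get five spinors. One of them reduces the group to $G_2$, and (c) applies to the others.
\item For $M=8$ we get three half-spinors of each kind. Those of one kind reduce the group to $\Sp_4$, under which the
others become $6\square$.
\item For $M=10$ we get four half-spinors. Two of the same kind reduce the group to $\Spin_7\ltimes\C^8$ and then to $G_2$.
The other two contain four copies of the $7$-dimensional representation.
\end{itemize}
If $v=0$, let $V''$ be one spin representation. For $N=7$ we are in the case $M=7$ above.
For $N=9$, three spinors remain. The first reduces the group to $\Spin_7$, under which each of the other two is a sum of a vector,
a spinor and a scalar. The two vectors reduce $\Spin_7$ to $\Sp_4$, under which the two spinors become $4\square$.
\qed

\par\noindent{\em Proof of Theorem \ref{thm:A}.}
Split $a=(a',a'')$, $d=(d',d'')$ and $\mu=(\mu',\mu'')$ according to Lemma \ref{lem:stab}, and put $a'=(s,\ldots,s)$.
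We expand everything in the monomials $a''^\rho p^j$ and $a''^\rho q^j$, using $pq=s^{|d'|}a''^{d''}$.
Limits as $s\to1$ are taken coefficientwise. Put $\zeta=(p;p)_\infty(q;q)_\infty$, so that $(1-u)\Gamma(u)\to\zeta^{-1}$ as $u\to1$.

By \eqref{eq:roots}, $D$ is the integral of $\Psi(z)/\prod_{w\in V'}(1-sz^w)$ with respect to Weyl's measure
$|W|^{-1}\prod_\alpha(1-z^\alpha)\,dz$, where
\[
\Psi(z)=\zeta^n\prod_\alpha(pz^\alpha;p)_\infty(qz^\alpha;q)_\infty\prod_{w\in V'}(1-sz^w)\Gamma(sz^w)
\prod_{V_i\subset V''}\prod_{w\in V_i}\Gamma(a_iz^w).
\]
Since $|d''|\ge2$, the series $\Psi$ has constant term $1$. Each of its coefficients is a finite sum of characters of $G$
multiplied by Laurent polynomials in $s$. By \eqref{eq:rank} with $H=1$,
\begin{equation}\label{eq:lim1}
\lim_{s\to1}\frac{D}{h_\C(s)}=\Psi(1)\big|_{s=1}=\zeta^{\dim G-\dim V'}\prod_{V_i\subset V''}\Gamma(a_i)^{\dim V_i}.
\end{equation}

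On the other hand, Theorem \ref{thm:B} gives $D=C\prod_\mu\Gamma(a^\mu)^{e_\mu}$, where we may take any one $\mu$ from each pair
$\{\mu,d-\mu\}$. We choose it with $\mu''\ne d''$. The constant term of this identity is
$h_\C(s)=\prod_{\mu''=0}(1-s^{|\mu|})^{-e_\mu}$. Hence $\sum_{\mu''=0}e_\mu=\dim V'-\dim G$, and
\begin{equation}\label{eq:lim2}
\lim_{s\to1}\frac{D}{h_\C(s)}=\zeta^{\dim G-\dim V'}\,C\big|_{s=1}\prod_{\mu''\ne0}\Gamma(a''^{\mu''})^{e_\mu}.
\end{equation}

By \eqref{eq:lim1} and \eqref{eq:lim2}, $C|_{s=1}$ is a finite product of integral powers of functions $\Gamma(a''^\rho)$ with
$0<\rho<d''$. Put $\delta=\gcd(d)$. The series $C$ involves only $p$, $q$ and $a^{d/\delta}$, and the specialization $s=1$ is injective
on such series. By the uniqueness of product expansions, the factors with $\rho\notin\Z d''/\delta$ cancel.
So $C$ is a product of integral powers of $\Gamma(a^{jd/\delta})$, $0<j<\delta$.

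Consequently $D$ is a finite product of integral powers of $\Gamma(a^\mu)$ with $0<\mu<d$. For such a product,
$e(a^{d-\mu})=-e(a^\mu)$, and the product equals $\prod\Gamma(a^\mu)^{e(a^\mu)}$ taken over the $0<\mu<d$ with $e(a^\mu)>0$.
Finally $e(a^\mu)=c_\mu$ for all $0<\mu<d$, by \eqref{eq:e=c} and the remark following it.
\qed

\begin{exa}\rm
Let $G=\Sp_{2n}$ and $V=\Lambda^2_0+6\square$, with parameters $t,a_1,\ldots,a_6$. Here $d=(2n-2,1,\ldots,1)$.
The invariants of $(X,v_1,v_2,v_3)\in\Lambda^2_0+3\square$ are freely generated by $\operatorname{tr}X^i$ $(2\le i\le n)$ and
$\langle v_j,X^{i-1}v_k\rangle$ $(1\le i\le n,\ j<k)$; see \cite{Sch}.
This determines $c_\mu\ge0$ whenever $\mu$ involves at most three of the $a_j$.
For the other $\mu<d$ we have $c_\mu=-c_{d-\mu}\le0$. Hence \eqref{eq:main} becomes \eqref{eq:Sel}.
\end{exa}

\begin{exa}\rm
We derive \eqref{eq:Spin12}, for which $d=(8,2,\ldots,2)$. Put $\phi_j=\sum_\rho c_{(j,\rho)}a^\rho$, where $j$ is the degree in $s$.
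The action of the centre shows that $\phi_j=0$ for odd $j$. Let $\mathsf e_r$ and $\mathsf h_r$ be the elementary and complete symmetric
polynomials in $a_1,\ldots,a_7$.

The invariants of seven vectors are freely generated by their inner products, so $\phi_0=\mathsf h_2$.
The symmetric square of the half-spin representation is $\Lambda^2\oplus\Lambda^6_+$.
By the first fundamental theorem for $\mathrm O_{12}$, the covariants of these two types are generated by the exterior products of
two and of six of the vectors. They are free generators, since they are linearly independent at a generic point of $(\C^{12})^7$.
So $\phi_2=\mathsf e_2+\mathsf e_6$. Antisymmetry determines $c_{(6,\rho)}$ and $c_{(8,\rho)}$, which are $\le0$ and vanish for $|\rho|\le7$.
By \eqref{eq:e=c} and \eqref{eq:main}, when $|\rho|\le7$ we have $c_{(j,\rho)}=0$ unless $(j,\rho)<d$.

The half-spin representation has a single basic invariant, of degree four, and generic stabilizer $\SL_6$, under which a vector
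becomes $\square+\square^*$ \cite{Ig}. The invariants of $7(\square+\square^*)$ are generated by contractions and determinants, with
no relations in degree less than $8$. So \eqref{eq:rank} gives
$\sum_j\phi_j=1+\mathsf h_2+\mathsf e_2+2\mathsf e_6$ in degrees $\le7$.
Therefore $\phi_4=1+\mathsf e_6$ in these degrees, and the remaining $c_{(4,\rho)}$ with $(4,\rho)<d$ are $\le0$ by antisymmetry.
This proves \eqref{eq:Spin12}.
\end{exa}

\end{document}
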